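\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\ex}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Tilting Method for Fast and Efficient Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Low-computation resampling produces a confidence interval from as few as two model fits, but the interval is wide and the estimator must be asymptotically normal around its target. We remove both limitations for models trained by minimizing a loss. Our method fits the model $K$ times, with small multiples of the target added to the loss, and takes a finite difference of the held-out losses. Under regularity conditions on the population problem, it gives a semiparametrically efficient interval from \emph{any} learner with small enough excess risk, using no gradient, Hessian or linear structure. We prove that, with excess risk $\eps$ and a sufficiently smooth optimal value, the minimax width over all adaptive $K$-fit procedures is of order $n^{-1/2}+\eps^{K/(K+1)}$, and that our method attains it. For learners that do not underfit, a variant is valid with no rate condition at all. For classical $M$-estimators, two fits on a vanishing fraction of the data reproduce the full-sample interval.
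\end{abstract}

\section{Introduction}

The cost of a confidence interval for a large model is usually measured in refits. The Cheap Bootstrap of \citet{lam2022} brings it down to the original fit and one resample, and later work extends the method to growing dimension \citep{lamliu} and to higher-order accuracy \citep{helamyan}. Two limitations remain. The first is width. With one resample, the $95\%$ interval is on average five times as wide as the normal interval with known variance. \citet{helam} show that such inflation is unavoidable among homogeneous, asymptotically unbiased intervals computed from the same number of evaluations of the estimator. The second is scope. The guarantees require the estimator to be asymptotically normal and centered at the target. The regularized and nonparametric learners that make refitting expensive typically have a bias much larger than $n^{-1/2}$, and more resamples do not remove it.

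Debiased machine learning \citep{dml,autodml} addresses the second limitation by looking inside the problem. Its extension to general risk minimizers \citep{vdl} works over a linear space of models. It uses the gradient and Hessian of the loss and a linearization of the target, and it solves a separate learning problem for a Riesz representer. This leaves a basic question. Is the ability to \emph{train} a model well, a few times, already enough for efficient inference? If so, how many times and how well?

We answer these questions for targets that are functionals of a risk minimizer. Our method, which we call the \emph{Tilted Refit}, calls the learner $K$ times and otherwise only evaluates the loss and the target on data points. The set of models is arbitrary and the loss need not be convex or differentiable. If the excess risk of the fits is $o_p(n^{-(K+1)/(2K)})$, the interval has asymptotically exact coverage for the population target and has the efficient width. For smooth population problems, every polynomial rate faster than $n^{-1/2}$ is thus handled by a bounded number of fits. This corresponds to the familiar $n^{-1/4}$ threshold for the estimation error.

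The mechanism combines two facts. First, an optimal value is easy to estimate. The held-out loss of a fitted model is a sample mean, and its bias for the optimal value is exactly the excess risk. Second, by the envelope theorem \citep{danskin}, a functional of the minimizer is the derivative of an optimal value, namely that of the loss tilted by the functional. Inference therefore reduces to numerically differentiating a function of \emph{one} real variable, however large the model is. The same difference formula, applied to each observation, recovers the influence function and hence the standard error.

We establish two further results. The first is a matching lower bound: with this access to a learner of excess risk $\eps$, no adaptive or randomized procedure with $K$ fits can improve on the order $n^{-1/2}+\eps^{K/(K+1)}$. The second removes the rate condition, which is hard to verify in practice. If we widen the interval by a multiple of the observed gap between held-out and training losses, it is valid for every empirical risk minimizer, with no bound on the complexity of the class. It is efficient whenever that gap is negligible.

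Several ingredients have precedents. The closest work is the implicit delta method of \citet{idm}, which also adds the target to the training objective. It differences the fitted \emph{target} and obtains a variance estimate for parametric maximum likelihood. We difference held-out \emph{losses}, which corrects the bias as well and needs no likelihood. The absence of first-order bias in plug-in optimal values underlies the variable importance method of \citet{williamson}. The symmetry between perturbing the objective and perturbing the data is used to compute gradients and influence scores by \citet{scellier} and \citet{ko}. Earlier numerical constructions of influence functions \citep{carone,jordan} perturb the distribution once per observation. Structure-agnostic lower bounds \citep{bkw,gu} also treat the learner as a black box, but they concern its accuracy and not the number of fits. Finally, bracketing an optimal value between in-sample and out-of-sample losses goes back at least to \citet{mak}. See \citet{takatsu} for confidence sets based on held-out loss differences.

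Section \ref{sec:method} presents the method and its guarantee. Section \ref{sec:theory} proves the guarantee and studies optimality. Section \ref{sec:gap} removes the rate condition, and Section \ref{sec:examples} gives examples. The Appendix contains the remaining proofs.

\section{Tilted Refit Confidence Intervals}\label{sec:method}

Let $X_1,\ldots,X_n$ be i.i.d.\ from $P$, with empirical distribution $P_n$. We write $Pf$ for the mean of $f(X)$, $\sd(f)$ for its standard deviation and $\|f\|$ for its $L^2(P)$ norm. Let $\Theta$ be any set of models. Each model has a loss $\ell(\theta)=\ell(\theta,\cdot)$ and a target function $g(\theta)=g(\theta,\cdot)$, both in $L^2(P)$. Our parameter is
$$\psi=Pg(\theta_0),\qquad\text{where }\theta_0\text{ minimizes }P\ell(\theta)\text{ over }\Theta.$$
Examples include a regression coefficient, an average prediction and a treatment effect. For a \emph{tilt} $t\in\mathbb R$, define the tilted loss, its optimal value and its excess risk by
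$$\ell_t(\theta)=\ell(\theta)+tg(\theta),\qquad V(t)=\inf_{\theta\in\Theta}P\ell_t(\theta),\qquad \ex_t(\theta)=P\ell_t(\theta)-V(t).$$
A learner takes a tilt and a training set and returns a model, possibly using independent randomness. We assume that all quantities below are measurable.

Fix $K\ge2$ and distinct nonzero nodes $u_1,\ldots,u_K\in[-1,1]$ with $\sum_k1/u_k=0$. With $\pi(u)=\prod_k(u-u_k)$, put
\begin{equation}\label{weights}
c_k=-\frac{\pi(0)}{u_k^2\,\pi'(u_k)},\qquad \Lambda=\sum_{k=1}^K|c_k|.
\end{equation}
Choose a step $h>0$. For each tilt $t_k=hu_k$, run the learner on $X_1,\ldots,X_m$ to get $\hat\theta_k$, and form the score
\begin{equation}\label{score}
S(x)=\frac1h\sum_{k=1}^Kc_k\,\ell_{t_k}(\hat\theta_k,x).
\end{equation}
Let $\hat\psi$ and $\hat\sigma^2$ be the sample mean and variance of $S$ over the other $N=n-m$ observations. With $z$ the $(1-\alpha/2)$-quantile of the standard normal, our interval is
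\begin{equation}\label{CI}
\mathcal I=\Big[\hat\psi-z\hat\sigma/\sqrt N,\ \hat\psi+z\hat\sigma/\sqrt N\Big].
\end{equation}
For $K=2$ and nodes $\pm1$, the two fits $\hat\theta_\pm$ aim to minimize $\ell\pm hg$, and
\begin{equation}\label{two}
S(x)=\frac{g(\hat\theta_+,x)+g(\hat\theta_-,x)}2+\frac{\ell(\hat\theta_+,x)-\ell(\hat\theta_-,x)}{2h}.
\end{equation}
In the \emph{cross-fitted} version, $n$ is even, we run the $K$ fits on each half of the data, and we score each observation with the fits from the other half. Then $N=n$. In either version, $\hat\eps$ denotes the largest of the excess risks $\ex_{t_k}(\hat\theta_k)$ over all the fits.

Our two assumptions concern the population problem only.

\begin{assumption}[Smooth optimal value]\label{A1}
There are constants $t_0>0$ and $M\ge0$ and a polynomial $p$ of degree at most $K$ such that $|V(t)-p(t)|\le M|t|^{K+1}$ for $|t|\le t_0$.
\end{assumption}

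\begin{assumption}[Regularity in quadratic mean]\label{A2}
For $|t|\le t_0$, the value $V(t)$ is attained at some $\theta_t$, and:
\begin{enumerate}
\item[(a)] For a constant $\beta$, $\Var(\ell_t(\theta)-\ell_t(\theta_t))\le\beta\,\ex_t(\theta)$ for all $\theta\in\Theta$.
\item[(b)] There is $\varphi\in L^2(P)$ with $\sigma=\sd(\varphi)>0$ such that $\|\ell_t(\theta_t)-\ell(\theta_0)-t\varphi\|\le|t|\,\omega(|t|)$, where $\omega$ is nondecreasing and $\omega(0+)=0$.
\end{enumerate}
\end{assumption}

Part (a) is the usual Bernstein condition of learning theory \citep{bm}. The other requirements involve only the one-dimensional path of tilted minimizers. Section \ref{sec:examples} derives them from standard conditions. We allow $(\Theta,\ell,g,P)$ to depend on $n$, provided that $t_0,M,\beta,\omega$ stay fixed, $\sigma$ is bounded away from zero and $(\varphi-P\varphi)^2$ is uniformly integrable.

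\begin{theorem}[Asymptotic exactness and efficient width of Tilted Refits]\label{main}
Suppose Assumptions \ref{A1} and \ref{A2} hold, and either cross-fitting is used or $m=o(n)$. Let
\begin{equation}\label{step}
h\to0,\qquad \sqrt n\,h\to\infty,\qquad \sqrt n\,Mh^K\to0.
\end{equation}
If $\hat\eps=o_p(h/\sqrt n)$, then
$$\hat\psi-\psi=(P_n-P)\varphi+o_p(n^{-1/2}),\qquad \hat\sigma-\sigma\stackrel{p}{\to}0,\qquad \mathbb P(\psi\in\mathcal I)\to1-\alpha.$$
\end{theorem}

Section \ref{sec:tight} identifies $\sigma^2$ as the semiparametric efficiency bound. A suitable $h$ exists whenever $\hat\eps=o_p(n^{-(K+1)/(2K)})$, since we can let $hn^{1/(2K)}$ tend to zero slowly. The default choice
\begin{equation}\label{default}
h=n^{-1/(2K)}/\log n
\end{equation}
needs no knowledge of the learner. It works whenever $\hat\eps=O_p(n^{-a})$ for some $a>\frac12+\frac1{2K}$.

\subsection{Comparisons with Established Methods}

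Compared with the Cheap Bootstrap, \eqref{CI} has the normal critical value already at two fits, and the plug-in estimator need not have a limit law. This does not contradict \citet{helam}, whose procedures see one number per fit. We also read off the loss of the fitted model at each observation, and we change the objective. In return, we need $K$ fits for each scalar target, whereas one resample serves all targets and applies to estimators that minimize nothing.

Compared with \citet{vdl}, we need no derivatives and no linear structure, and the only learning problems are small perturbations of the original one. Their method needs less smoothness and works at excess risk $o_p(n^{-1/2})$. Theorem \ref{tradeoff} shows that both differences are unavoidable for a method that sees only the losses and targets of $K$ fitted models.

\subsection{A Basic Demonstration}

Let $X=(W,Y)$ and $\ell(f,x)=(y-f(w))^2/2$. Let $g$ be linear in $f$, with $Pg(f)=E[a(W)f(W)]$ for an unknown function $a$. Then $V$ is a quadratic polynomial, so $M=0$ and $h$ may tend to zero arbitrarily slowly. Writing $\bar f=(\hat f_++\hat f_-)/2$ and $\hat a=(\hat f_--\hat f_+)/(2h)$, the score \eqref{two} is exactly
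$$S(x)=g(\bar f,x)+\hat a(w)\,(y-\bar f(w)).$$
The difference formula has thus produced the doubly robust score without being told its form.

Tilting can often be carried out through the data alone. Take $W=(A,U)$ with a binary treatment $A$, and $g(f,x)=f(1,u)-f(0,u)$. For each observation, append the points $(1,u)$ and $(0,u)$ with responses $-1/t$ and $1/t$ and with weight $t^2$. A weighted least squares routine then minimizes $\ell+tg+t^2\{f(1,u)^2+f(0,u)^2\}/2$, up to a constant. Theorem \ref{main} applies equally to such a family $\ell_t$, when the assumptions are stated for it. Its proof uses the form of $\ell_t$ only through $\frac{d}{dt}P\ell_t(\theta_0)|_{t=0}=\psi$.

\section{Theory of Tilted Refits}\label{sec:theory}

\subsection{Asymptotic Exactness}

The key step is a deterministic bound that holds for arbitrary fitted models.

\begin{proposition}[Bias and variability of the score]\label{key}
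Let $0<h\le t_0$, and let $S$ be the score \eqref{score} of any models with $\ex_{t_k}(\hat\theta_k)\le\eps$ for all $k$. Under Assumption \ref{A1}, $V'(0)=\psi$ and
\begin{equation}\label{bias}
|PS-\psi|\le\Lambda\big(Mh^K+\eps/h\big).
\end{equation}
If Assumption \ref{A2} also holds, then $P\varphi=\psi$ and
\begin{equation}\label{variab}
\sd(S-\varphi)\le\Lambda\big(\omega(h)+\sqrt{\beta\eps}/h\big).
\end{equation}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{exact}
\sum_kc_kq(u_k)=q'(0)\quad\text{for every polynomial $q$ of degree at most $K$.}
\end{equation}
We have $\pi'(0)=-\pi(0)\sum_k1/u_k=0$. Hence $c_k$ is the derivative at zero of the Lagrange polynomial $\pi(u)/\{(u-u_k)\pi'(u_k)\}$, which gives \eqref{exact} for degree at most $K-1$. For $q=\pi$ both sides vanish, so \eqref{exact} holds. In particular, $\sum_kc_k=0$ and $\sum_kc_ku_k=1$.

By Assumption \ref{A1}, $V$ is differentiable at zero and $V'(0)=p'(0)$. The function $P\ell_t(\theta_0)-V(t)$ is nonnegative and vanishes at zero, so $V'(0)=\psi$. Now \eqref{exact} gives
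$$PS-\psi=\frac1h\sum_kc_k\{V(t_k)-p(t_k)\}+\frac1h\sum_kc_k\,\ex_{t_k}(\hat\theta_k),$$
which proves \eqref{bias}. Taking means in Assumption \ref{A2}(b) gives $P\varphi=V'(0)$. Finally,
$$S-\varphi=\frac1h\sum_kc_k\{\ell_{t_k}(\theta_{t_k})-\ell(\theta_0)-t_k\varphi\}+\frac1h\sum_kc_k\{\ell_{t_k}(\hat\theta_k)-\ell_{t_k}(\theta_{t_k})\},$$
and \eqref{variab} follows from Assumption \ref{A2} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider one training set, and let $D=S-\varphi$. By \eqref{step}, we have $\hat\eps/h=o_p(n^{-1/2})$ and $\hat\eps/h^2=o_p(1)$. Proposition \ref{key} therefore gives $PD=o_p(n^{-1/2})$ and $\sd(D)=o_p(1)$. Conditional on the fits, the held-out observations are i.i.d.\ from $P$, and their number is of order $n$. By the conditional Chebyshev and Markov inequalities, the held-out average of $D$ is $o_p(n^{-1/2})$ and that of $D^2$ is $o_p(1)$. Under cross-fitting, we apply this to each half.

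It follows that $\hat\psi$ and $\hat\sigma$ differ from the sample mean and standard deviation of $\varphi$ over the $N$ scored observations by $o_p(n^{-1/2})$ and $o_p(1)$ respectively. That sample mean differs from $P_n\varphi$ by a centered variable of variance $\sigma^2(1/N-1/n)=o(1/n)$. The Lindeberg central limit theorem and the weak law of large numbers, applied to $\varphi$, complete the proof.
\end{proof}

The proof needs only that the right sides of \eqref{bias} and \eqref{variab} are $o_p(n^{-1/2})$ and $o_p(1)$, so $K$ may also grow. For even $K$, take the nodes to be the zeros of the Chebyshev polynomial of degree $K$. Then $|c_k|\le1/(Ku_k^2)$ and $\sum_ku_k^{-2}=K^2$, so $\Lambda\le K$. For a fixed problem with $V$ analytic at zero, we can take $M\le C^{K+1}$. If also $\omega(t)=O(t^\gamma)$, the choices $K=2\lceil\log n\rceil$ and $h=(\log n)^{-2/\gamma}$ give the conclusion of Theorem \ref{main} whenever $\hat\eps=o_p(n^{-1/2}(\log n)^{-1-2/\gamma})$.

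Exact coverage does not in fact require a root-$n$ estimable target.

\begin{proposition}[Exactness without Assumption \ref{A2}]\label{irregular}
Suppose Assumption \ref{A1} holds, $h\le t_0$, and a single split is used. If
$$\frac{P|S-PS|^3}{\sd(S)^3\sqrt N}\stackrel{p}{\to}0\qquad\text{and}\qquad\frac{\sqrt N\,(Mh^K+\hat\eps/h)}{\sd(S)}\stackrel{p}{\to}0,$$
then $\hat\sigma/\sd(S)\stackrel{p}{\to}1$ and $\mathbb P(\psi\in\mathcal I)\to1-\alpha$.
\end{proposition}

\begin{proof}
Condition on the fits. The first hypothesis is Lyapunov's condition for the held-out scores. It gives $\sqrt N(\hat\psi-PS)/\sd(S)\Rightarrow N(0,1)$ and $\hat\sigma/\sd(S)\stackrel{p}{\to}1$. By \eqref{bias} and the second hypothesis, we may replace $PS$ by $\psi$.
\end{proof}

\subsection{Interval Tightness}\label{sec:tight}

The function $\varphi$ was defined by perturbing the objective. We now show that it also describes the effect of perturbing the distribution.

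\begin{proposition}[Efficient influence function]\label{eif}
Let a fixed problem satisfy Assumption \ref{A2}. Let $\zeta$ be bounded with $P\zeta=0$, and put $dQ_\delta=(1+\delta\zeta)dP$. Suppose that, for all small $|\delta|$, a risk minimizer exists under $Q_\delta$ and Assumption \ref{A1} holds under $Q_\delta$ with common constants. Then
$$\psi(Q_\delta)=\psi(P)+\delta\,P[\zeta\varphi]+o(\delta).$$
\end{proposition}

\begin{proof}
For every $\theta$, the Cauchy--Schwarz inequality and Assumption \ref{A2}(a) give
$$Q_\delta\{\ell_t(\theta)-\ell_t(\theta_t)\}\ge\ex_t(\theta)-|\delta|\,\|\zeta\|\sqrt{\beta\,\ex_t(\theta)}\ge-\beta\delta^2\|\zeta\|^2/4.$$
So $\theta_t$ has excess risk $O(\delta^2)$ under $Q_\delta$. Let $S^\circ$ be the score \eqref{score} of the models $\theta_{t_k}$. Applying \eqref{bias} under both $Q_\delta$ and $P$,
$$\psi(Q_\delta)-\psi(P)=\delta\,P[\zeta S^\circ]+O(h^K+\delta^2/h).$$
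Take $h=|\delta|^{2/3}$. The remainder is $O(|\delta|^{4/3})$, and $P[\zeta S^\circ]\to P[\zeta\varphi]$ by \eqref{variab}.
\end{proof}

When the hypothesis holds for a dense linear space of mean-zero functions $\zeta$, the function $\varphi-\psi$ is the efficient influence function in the nonparametric model. No regular estimator then has asymptotic variance below $\sigma^2$, whatever its computational cost \citep[\S25.3]{vdv}.

\subsection{Optimal Trade-off between Fits and Accuracy}

We now show that the exponent in our rate condition cannot be improved. For an integer $s\ge1$, let $\mathcal C_s$ be the class of problems $(\Theta,\ell,g,P)$ with the following properties:
\begin{itemize}
\item $V$ has $s+1$ continuous derivatives on $[-1,1]$, with $|V^{(j)}|\le2$ there for $2\le j\le s+1$;
\item for $|t|\le1$, a minimizer $\theta_t$ exists, Assumption \ref{A2}(a) holds with $\beta=1$, and $\sd(\ell_t(\theta_t)-\ell(\theta_0))\le|t|$;
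\item $\sd(g(\theta))\le1$ for every $\theta$.
\end{itemize}
An \emph{$\eps$-learner} returns a model with $\ex_t\le\eps$ whenever $V(t)$ is finite. A \emph{$K$-fit procedure} sees the data and calls the learner $K$ times. It may choose each tilt $t\in\mathbb R$ and each weighted training set adaptively and at random. From each call it receives the entire functions $\ell(\hat\theta,\cdot)$ and $g(\hat\theta,\cdot)$. It knows $s$ and $\eps$ but has no other information about the problem, and it outputs an interval $I$.

Let $\mathcal W$ be the infimum of the numbers $w$ for which some $K$-fit procedure satisfies
$$\mathbb P(\psi\in I\text{ and }|I|\le w)\ge1-\alpha$$
for every problem in $\mathcal C_s$ and every $\eps$-learner.

\begin{theorem}[Minimax width from $K$ fits]\label{tradeoff}
Let $K,s\ge1$, $r=\min(K,s)$ and $0<\alpha<1$. There are positive constants $c,C$, depending only on $K,s,\alpha$, such that for all $n\ge2$ and $0<\eps\le1$,
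$$c\big(n^{-1/2}+\eps^{r/(r+1)}\big)\le\mathcal W\le C\big(n^{-1/2}+\eps^{r/(r+1)}\big).$$
For $r\ge2$, the upper bound is attained by an interval centered at the Tilted Refit estimate.
\end{theorem}

When $s\ge K$, root-$n$ width is therefore possible if and only if $\eps=O(n^{-(K+1)/(2K)})$, and Theorem \ref{main} gives the efficient constant under the corresponding $o(\cdot)$ condition. The dependence on $s$ shows that smoothness of $V$ is needed. The proof also shows that, if a learner may repeat its answer to a repeated tilt, only \emph{distinct} tilts count. Resampling uses only $t=0$. Under an excess risk guarantee alone, no number of resamples can thus beat the width $\sqrt\eps$.

The exponent $r/(r+1)$ is classical for differentiating a function from inexact values. The difficulty in the lower bound is that each fit also reveals $V'(t)$ to accuracy $\sqrt\eps$, and that the tilts may be adaptive and lie on very different scales. Appendix \ref{app:tradeoff} gives the proof.

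\section{Applying Tilted Refits without a Rate Condition}\label{sec:gap}

Cross-fitting computes both a held-out and a training loss for each tilt. We use their difference to account for the unknown excess risk. Let $H_k$ be the average of $\ell_{t_k}(\hat\theta_k,X_i)$ over all $n$ observations, where $\hat\theta_k$ is trained on the half that does not contain $X_i$. Let $T_k$ be the same average with $\hat\theta_k$ trained on the half that contains $X_i$. Put
$$\bar\psi=\frac1h\sum_kc_k\frac{H_k+T_k}2,\qquad\Gamma=\frac1h\sum_k|c_k|\,|H_k-T_k|,$$
and define
$$\mathcal J=\Big[\bar\psi-z\hat\sigma/\sqrt n-\Gamma,\ \bar\psi+z\hat\sigma/\sqrt n+\Gamma\Big].$$

\begin{assumption}[No underfitting]\label{A3}
For each $k$, $T_k\le P_n\ell_{t_k}(\theta_{t_k})+o_p(h/\sqrt n)$.
\end{assumption}

The learner must fit its training data about as well as the population minimizer does. Every exact empirical risk minimizer over $\Theta$ has this property, and global optimization is not necessary for it.

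\begin{theorem}[Validity at any learning rate]\label{gap}
Under Assumptions \ref{A1}--\ref{A3} and \eqref{step},
$$\liminf_{n\to\infty}\mathbb P(\psi\in\mathcal J)\ge1-\alpha,$$
and the width of $\mathcal J$ is $O_p(n^{-1/2}+\Gamma)$. If $\sqrt n\,\Gamma\stackrel{p}{\to}0$, then $\bar\psi=P_n\varphi+o_p(n^{-1/2})$, the coverage tends to $1-\alpha$, and the half-width is $(z\sigma+o_p(1))/\sqrt n$.
\end{theorem}

The fits need not even be consistent. Overfitting widens the interval without invalidating it, and the condition for efficiency involves only an observable quantity.

\section{Examples}\label{sec:examples}

In this section the problem does not depend on $n$.

\subsection{Nonparametric Learners with Nonsmooth Losses}

Let $X=(W,Y)$, and let $\Theta$ consist of all measurable functions of $W$ with values in a compact interval $J$. Let $\ell(f,x)=\rho(f(w),y)$, where $\rho(\cdot,y)$ is $L$-Lipschitz, and put $R(v,w)=E[\rho(v,Y)\mid W=w]$. Suppose that
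$$Pg(f)=E\,G(f(W),W),\qquad \|g(f)-g(f')\|\le L\|f-f'\|,$$
for a function $G$ that may be unknown. Subscripts $v$ below denote derivatives.

\begin{corollary}[Inference from nonparametric fits]\label{np}
Suppose $R$ and $G$ have $K+1$ continuous derivatives in $v\in J$, bounded uniformly in $(v,w)$. Suppose that, for some $c>0$, $R_{vv}\ge c$ and the minimizer $f_0(w)$ of $R(\cdot,w)$ is at distance at least $c$ from the endpoints of $J$. Suppose that $\rho(\cdot,Y)$ is almost surely differentiable at $f_0(W)$, and that
$$\varphi(x)=g(f_0,x)-\frac{G_v(f_0(w),w)}{R_{vv}(f_0(w),w)}\,\rho_v(f_0(w),y)$$
has positive variance. Then Assumptions \ref{A1} and \ref{A2} hold with this $\varphi$. Write $f_t$ for the tilted minimizer, and use cross-fitting with the step \eqref{default}.
\begin{enumerate}
\item[(a)] If all fits satisfy $\|\hat f_k-f_{t_k}\|=O_p(n^{-b})$, where $b>1/4$ and $K>1/(4b-1)$, then the conclusions of Theorem \ref{main} hold.
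\item[(b)] Let $g$ be bounded, and let the learner minimize the tilted empirical risk over a finite class $\mathcal F_n\subset\Theta$. If $a_n=\max_k\min_{f\in\mathcal F_n}\|f-f_{t_k}\|^2=o(h/\sqrt n)$, then $\mathcal J$ is asymptotically valid however large $\mathcal F_n$ is. Moreover, $\hat\eps$ and $h\Gamma$ are $O_p(a_n+\log(2|\mathcal F_n|)/n)$.
\end{enumerate}
\end{corollary}

Here $\varphi-\psi$ agrees with the efficient influence function of \citet{vdl}. For a concrete case, let $\rho$ be the check loss of quantile regression, $W=(A,U)$ and $g(f,x)=f(1,u)-f(0,u)$. Then $\psi$ is an average conditional quantile treatment effect, $G_v$ is a signed inverse propensity weight, and $R_{vv}$ is the conditional density of $Y$. Under overlap, and with a smooth density bounded below on $J$, we obtain an efficient interval without estimating the propensity or the density. The class $\mathcal F_n$ may consist, for instance, of neural networks with discretized weights and clipped outputs.

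\subsection{Finite-Dimensional Estimators}

Let $\Theta\subset\mathbb R^d$ be compact, and let $g(\theta)$ not depend on $x$. Suppose that $R(\theta)=P\ell(\theta)$ and $g$ are continuous on $\Theta$, that $R$ has a unique minimizer $\theta_0$, which is interior, and that both are three times continuously differentiable near $\theta_0$. Suppose $\nabla^2R(\theta_0)$ is positive definite and $a=\nabla^2R(\theta_0)^{-1}\nabla g(\theta_0)\ne0$. We use the two-fit score \eqref{two}, a single split and exact empirical minimizers.

\begin{corollary}[Two fits in regular and cube-root problems]\label{finite}\leavevmode
\begin{enumerate}
\item[(a)] Suppose $|\ell(\theta,x)-\ell(\theta',x)|\le L(x)|\theta-\theta'|$ with $PL^2<\infty$, that $\ell(\cdot,X)$ is almost surely differentiable at $\theta_0$, and that $\Var(a^\top\nabla\ell(\theta_0))>0$. If $n^{3/4}\ll m\ll n$ and $h=m^{-1/3}$, the conclusions of Theorem \ref{main} hold with $\varphi=\psi-a^\top\nabla\ell(\theta_0)$.
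\item[(b)] Suppose instead that the losses are indicators of a VC class of sets and that, for some $c,C>0$, all $\theta,\theta'$ near $\theta_0$ and all $\delta>0$,
$$P|\ell(\theta)-\ell(\theta')|\ge c|\theta-\theta'|,\qquad P\sup_{|\vartheta-\theta|\le\delta}|\ell(\vartheta)-\ell(\theta)|\le C\delta.$$
If $m=\lfloor n/2\rfloor$ and $n^{-1/3}\ll h\ll n^{-1/5}$, then $\mathbb P(\psi\in\mathcal I)\to1-\alpha$ and the width of $\mathcal I$ is $O_p((nh)^{-1/2})$.
\end{enumerate}
\end{corollary}

In part (a), $\varphi-\psi$ is the influence function of the full-sample plug-in estimator \citep[Theorem 5.23]{vdv}. Two fits on $o(n)$ observations and one pass of loss evaluations thus reproduce the sandwich interval to first order. The model is never fitted to the full data.

Part (b) is the setting of maximum score estimation and of best linear classification rules. There the plug-in estimator converges at rate $n^{-1/3}$ to a non-normal limit \citep{kim}, and the ordinary bootstrap is inconsistent \citep{abrevaya}. Two fits with the unsmoothed loss give an exact interval whose rate is arbitrarily close to $n^{-2/5}$, the rate that \citet{horowitz} obtains by second-order kernel smoothing.

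\section{Discussion}

For targets defined by a risk minimizer, efficient inference reduces to a few runs of the learner, and Theorem \ref{tradeoff} gives the exchange rate between the number of runs and their accuracy. Our results are theoretical, and we have not examined the finite-sample choice of $h$ and $K$. Three other questions remain.
\\

\noindent\emph{Many targets: }Our cost grows linearly with the number of targets. It would be useful to know when related targets can share tilted fits.
\\

\noindent\emph{Combining models: }The lower bound treats fitted models as opaque. When predictions can be averaged, a procedure can evaluate the loss at models it never trained, and the optimal exponent may change.
\\

\noindent\emph{Underfitting: }Theorem \ref{gap} protects against overfitting. Approximation or optimization error larger than $h/\sqrt n$ need not appear in the gap, and it must still be controlled by assumption.

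\appendix

\section{Proof of Theorem \ref{tradeoff}}\label{app:tradeoff}

Throughout this appendix, constants depend only on $K,s,\alpha$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that is supported in $[-1,1]$ and equals one near zero. The following lemma gives a perturbation of $V$ that changes $V'(0)$ and is almost invisible at any $K$ given tilts.

\begin{lemma}\label{hidden}
For $0<\eps\le1$ and any $t_1,\ldots,t_K\in\mathbb R$, there is a polynomial $q(t)=\sum_{j=1}^{2K+1}d_jt^j$, depending measurably on the $t_i$, such that for all $i$ and $j$,
$$d_1=\eps^{K/(K+1)},\qquad|d_j|\le C,\qquad|(\chi q)(t_i)|\le C\eps,\qquad|(\chi q)'(t_i)|\le C\sqrt\eps.$$
\end{lemma}

\begin{proof}
Let $\kappa=\eps^{1/(K+1)}$ and $q(t)=t\prod_{i=1}^Kq_i(t)$, where
$$q_i(t)=\begin{cases}\kappa&\text{if }|t_i|\le\kappa,\\ \kappa(1-t/t_i)&\text{if }\kappa<|t_i|\le\sqrt\kappa,\\ \kappa(1-t/t_i)^2&\text{if }|t_i|>\sqrt\kappa.\end{cases}$$
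Every coefficient of $q_i$ is at most $2$ in absolute value, and $q'(0)=\kappa^K$. It remains to bound $q$ and $q'$ at each $t_j$, since the bounds for $\chi q$ then follow from the product rule.

If $|t_j|\le\kappa$, then $|q_i(t_j)|\le4\kappa$ and $|q_i'(t_j)|\le4$ for all $i$. Hence $|q(t_j)|\le4^K\eps$ and $|q'(t_j)|\le(K+1)4^K\kappa^K\le C\sqrt\eps$.

If $\kappa<|t_j|\le\sqrt\kappa$, then $q(t_j)=0$ and $|q_i(t_j)|\le4\sqrt\kappa$ for all $i$. Hence
$$|q'(t_j)|=\kappa\prod_{i\ne j}|q_i(t_j)|\le4^K\kappa^{(K+1)/2}=4^K\sqrt\eps.$$

If $|t_j|>\sqrt\kappa$, then $q$ has a double zero at $t_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tradeoff}]
\underline{Step 1: The upper bound.} Train on $\lfloor n/2\rfloor$ observations. If $r\ge2$, use $r$ nodes and $h=\eps^{1/(r+1)}$. By Taylor's theorem, Assumption \ref{A1} holds at order $r$ with $M=t_0=1$. So \eqref{bias} gives $|PS-\psi|\le2\Lambda\eps^{r/(r+1)}$. Since $\sum_kc_k=0$, the definition of $\mathcal C_s$ gives $\sd(S)\le\Lambda(1+\sqrt\eps/h)\le2\Lambda$.

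If $r=1$, fit $\hat\theta$ at $t=0$ and take $S=g(\hat\theta)$, so that $\sd(S)\le1$. For $|t|\le1$,
$$V(0)+t\psi-t^2\le V(t)\le V(0)+\eps+t\,PS.$$
Taking $t=\pm\sqrt\eps$ gives $|PS-\psi|\le2\sqrt\eps$. In both cases, Chebyshev's inequality for the held-out mean of $S$ proves the upper bound.

\medskip\noindent\underline{Step 2: A family of problems.} Let $b:\mathbb R\to\mathbb R$ be smooth with $|b^{(j)}|\le1/2$ for $2\le j\le s+1$, and put $F(t)=-t^2/2+b(t)$. Let $X\sim N(\mu,1)$ and $\Theta=\mathbb R\times[0,\infty)$. For $\theta=(u,e)$, set
$$\ell(\theta,x)=F(u)-uF'(u)+e,\qquad g(\theta,x)=F'(u)+x.$$
Then $P\ell_t(\theta)=F(u)+(t-u)F'(u)+e+\mu t$. By concavity of $F$, we have $\theta_t=(t,0)$, $V(t)=F(t)+\mu t$ and $\psi=b'(0)+\mu$. The difference $\ell_t(\theta)-\ell_t(\theta_t)$ does not depend on $x$, and $\ell_t(\theta_t)-\ell(\theta_0)$ equals $tx$ plus a constant. So the problem belongs to $\mathcal C_s$.

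Call a pair $(y,y')$ \emph{admissible} at $t$ if
$$\eps/2\le y-F(t)\le\eps\qquad\text{and}\qquad|y'-F'(t)|\le\sqrt\eps/2.$$
Given such a pair, choose $u$ with $F'(u)=y'$. Since $F''\le-1/2$, this $u$ exists and $|u-t|\le\sqrt\eps$. By concavity,
$$\ex_t((u,0))\le|u-t|\,|F'(t)-y'|\le\eps/2.$$
We can therefore choose $e\ge0$ with $\ex_t((u,e))=y-F(t)\le\eps$. This model has $\ell=y-ty'$ and $g=y'+x$. Hence an $\eps$-learner can answer with any admissible pair and reveal nothing else.

Each remaining step puts a prior on this family and bounds the average probability of the event $\{\psi\in I,\ |I|\le w\}$, which we call success.

\medskip\noindent\underline{Step 3: The term $n^{-1/2}$.} Take $b=0$ and $\mu$ uniform on $[-1,1]$. The learner returns $\theta_t$, whose loss and target functions do not depend on $\mu$. The sample mean is then sufficient. With $\phi_n$ the $N(0,1/n)$ density, the success probability is at most
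$$\frac w2\int\max_{|\mu|\le1}\phi_n(x-\mu)\,dx=\frac w2\Big(1+\sqrt{2n/\pi}\Big)\le w\sqrt n.$$
Thus $\mathcal W\ge(1-\alpha)n^{-1/2}$.

\medskip\noindent\underline{Step 4: The term $\eps^{s/(s+1)}$.} Take $\mu=0$, $\kappa=\eps^{1/(s+1)}$ and $b(t)=a\eps\,(t/\kappa)\chi(t/\kappa)$, with $a$ uniform on $[-a_0,a_0]$. Then $|b^{(j)}|\le Ca_0\eps/\kappa^j$ for $0\le j\le s+1$. For a small constant $a_0$, the conditions of Step 2 hold, $|b|\le\eps/4$ and $|b'|\le\sqrt\eps/2$. So the answer $(-t^2/2+3\eps/4,\,-t)$ is admissible for every $a$ and $t$. With this learner, $I$ is independent of $\psi=a\eps^{s/(s+1)}$. The success probability is at most $w/(2a_0\eps^{s/(s+1)})$, which gives $\mathcal W\ge c\,\eps^{s/(s+1)}$.

\medskip\noindent\underline{Step 5: The term $\eps^{K/(K+1)}$.} Take $\mu=0$ and $b(t)=\chi(t)\sum_{j=1}^{2K+1}a_jt^j$, with the vector $a$ uniform on $[-a_0,a_0]^{2K+1}$ and $a_0$ small enough for Step 2. Then $\psi=a_1$. Write $F_a$ for the resulting $F$. At the $i$-th call, the learner answers
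$$y_i=F_a(t_i)+\eps(3+\xi_i)/4,\qquad y_i'=F_a'(t_i)+\sqrt\eps\,\xi_i'/2,$$
where all $\xi_i,\xi_i'$ are independent and uniform on $[-1,1]$. These answers are admissible.

Condition on the data and on the randomness of the procedure, which are independent of $(a,\xi,\xi')$. Each $t_i$ is now a function of the earlier answers, and $I$ is a function of the transcript $\mathbf y=(y_i,y_i')_{i\le K}$. Given $a$ and the earlier answers, each answer is uniform on a rectangle of fixed area. So $(a,\mathbf y)$ is uniformly distributed on the set $A$ where the $4K+1$ numbers $a_j/a_0$, $\xi_i$, $\xi_i'$, regarded as functions of $(a,\mathbf y)$, all lie in $[-1,1]$. Let $A_\eta$ be the subset where they all lie in $[-1+\eta,1-\eta]$. Its complement has probability at most $(4K+1)\eta$.

Let $d(\mathbf y)$ be the coefficient vector of Lemma \ref{hidden} for the tilts determined by $\mathbf y$. The map
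$$\Phi_\lambda(a,\mathbf y)=(a+\lambda d(\mathbf y),\ \mathbf y)$$
preserves Lebesgue measure by Fubini's theorem. It leaves the tilts and the interval unchanged, and it increases $\psi$ by $\lambda\eps^{K/(K+1)}$. By the lemma, it changes each of the $4K+1$ numbers by at most $C_1\lambda$ for a constant $C_1$. Hence $\Phi_\lambda(A_\eta)\subset A$ for $0\le\lambda\le\eta/C_1$.

Let $E\subset A_\eta$ be the set where success occurs, and let $J$ be a positive integer. Suppose that $w<\eta\,\eps^{K/(K+1)}/(C_1J)$. Then the images $\Phi_\lambda(E)$ for $\lambda=j\eta/(C_1J)$, $j=0,\ldots,J$, are disjoint, because a common point would place two numbers more than $w$ apart in one interval of length at most $w$. These images lie in $A$ and have equal volume, so $\mathbb P(E)\le1/(J+1)$. The success probability is therefore at most
$$\frac1{J+1}+(4K+1)\eta,$$
which is less than $1-\alpha$ for suitable constants $J$ and $\eta$. Thus $\mathcal W\ge c\,\eps^{K/(K+1)}$. Steps 3--5 together give the lower bound.
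\end{proof}

\section{Proof for Section \ref{sec:gap}}

\begin{proof}[Proof of Theorem \ref{gap}]
\underline{Step 1: Bracketing.} Let $O_k=P_n\ell_{t_k}(\theta_{t_k})$. Consider a fit $\hat\theta_k$ from one half, with excess risk $e$. Conditional on this fit, the average of $\ell_{t_k}(\hat\theta_k)-\ell_{t_k}(\theta_{t_k})$ over the other half has mean $e$ and variance at most $2\beta e/n$. By Chebyshev's inequality, with probability at least $1-x^{-2}$ it is at least
$$e-x\sqrt{2\beta e/n}\ge e/2-\beta x^2/n.$$
Let $e_k$ be the mean of the two excess risks at tilt $t_k$. We have shown that $H_k-O_k\ge e_k/2-O_p(1/n)$, and $1/n=o(h/\sqrt n)$ by \eqref{step}. Together with Assumption \ref{A3}, this gives a nonnegative $r_n=o_p(h/\sqrt n)$ such that, for all $k$,
\begin{equation}\label{bracket}
T_k-r_n\le O_k\le H_k-e_k/2+r_n.
\end{equation}

We draw two consequences. First, $|(H_k+T_k)/2-O_k|\le|H_k-T_k|/2+r_n$. Also, $h^{-1}\sum_kc_kO_k=P_n\varphi+o_p(n^{-1/2})$, by Proposition \ref{key} with $\eps=0$ and Chebyshev's inequality. Hence
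\begin{equation}\label{center}
|\bar\psi-P_n\varphi|\le\Gamma/2+o_p(n^{-1/2}).
\end{equation}
Second, $e_k\le2|H_k-T_k|+4r_n$. Since no $c_k$ in \eqref{weights} is zero, there is a constant $C$ with
\begin{equation}\label{certify}
\hat\eps\le C(h\Gamma+r_n).
\end{equation}

\medskip\noindent\underline{Step 2: The standard error.} By the conditional Markov inequality, the held-out average of $(S-\varphi)^2$ on each half is $O_p(\|S-\varphi\|^2)$. Proposition \ref{key} and the triangle inequality for sample standard deviations then give
\begin{equation}\label{se}
|\hat\sigma-\sigma|\le o_p(1)+O_p(1)\,\big(\sqrt{\hat\eps}+\hat\eps\big)/h.
\end{equation}

\medskip\noindent\underline{Step 3: Coverage.} Let $\lambda_n=(\sqrt n\,h)^{1/2}$, which tends to infinity, and let $E_n=\{\sqrt n\,\Gamma\le\lambda_n\}$. By \eqref{center}, the event $\psi\notin\mathcal J$ implies
\begin{equation}\label{miss}
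\sqrt n\,|P_n\varphi-\psi|>z\hat\sigma+\sqrt n\,\Gamma/2-o_p(1).
\end{equation}
The left side is $O_p(1)$, so the probability that \eqref{miss} holds outside $E_n$ tends to zero. On $E_n$, \eqref{certify} gives $\hat\eps/h^2\le C/\lambda_n+o_p(1)$. By \eqref{se}, $(\hat\sigma-\sigma)1_{E_n}\stackrel{p}{\to}0$. The central limit theorem now shows that the probability that \eqref{miss} holds on $E_n$ is at most $\alpha+o(1)$.

\medskip\noindent\underline{Step 4: Width.} Since $\sqrt{\hat\eps/n}\le\hat\eps+1/n$, inequalities \eqref{certify} and \eqref{se} give $\hat\sigma/\sqrt n=O_p(n^{-1/2}+\Gamma)$. If $\sqrt n\,\Gamma\stackrel{p}{\to}0$, then $\mathbb P(E_n)\to1$, so $\hat\sigma-\sigma\stackrel{p}{\to}0$. The remaining claims follow from \eqref{center}.
\end{proof}

\section{Proofs for Section \ref{sec:examples}}

\begin{proof}[Proof of Corollary \ref{np}]
For small $t_0$ and $|t|\le t_0$, the function $(R+tG)(\cdot,w)$ has second derivative in $[c/2,C]$, and its derivative at $f_0(w)$ is $O(t)$ uniformly in $w$. It therefore has an interior minimizer $f_t(w)$ with $|f_t(w)-f_0(w)|\le C|t|$. Integrating over $w$,
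\begin{equation}\label{quad}
\tfrac c4\|f-f_t\|^2\le\ex_t(f)\le C\|f-f_t\|^2.
\end{equation}
Together with the two Lipschitz conditions, this gives Assumption \ref{A2}(a).

Apply the implicit function theorem to $R_v+tG_v=0$. The map $t\mapsto f_t(w)$ has $K$ continuous derivatives. They are polynomials in $t$, in $(R_{vv}+tG_{vv})^{-1}$ and in the derivatives of $R$ and $G$ up to order $K+1$, so they are uniformly bounded. The first derivative at zero is $-G_v/R_{vv}$. The pointwise minimum $(R+tG)(f_t(w),w)$ has $t$-derivative $G(f_t(w),w)$, so its derivatives of orders $2,\ldots,K+1$ are uniformly bounded. Integrating its Taylor expansion over $w$ gives Assumption \ref{A1}.

The quotient $\{\rho(f_t(W),Y)-\rho(f_0(W),Y)\}/t$ is bounded and converges almost surely to $\varphi-g(f_0)$. Also, $\|g(f_t)-g(f_0)\|=O(t)$. Dominated convergence gives Assumption \ref{A2}(b).

For part (a), \eqref{quad} gives $\hat\eps=O_p(n^{-2b})$, and $K>1/(4b-1)$ is equivalent to $2b>\frac12+\frac1{2K}$. So Theorem \ref{main} applies.

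For part (b), compare each fit with the best approximation $\tilde f_k\in\mathcal F_n$ to $f_{t_k}$. By \eqref{quad} and Chebyshev's inequality, with $O_k=P_n\ell_{t_k}(f_{t_k})$,
$$T_k-O_k\le P_n\{\ell_{t_k}(\tilde f_k)-\ell_{t_k}(f_{t_k})\}=O_p(a_n+1/n).$$
This is Assumption \ref{A3}, so Theorem \ref{gap} applies. Next, fix a half of the data and a tilt $t$. By Bernstein's inequality and a union bound, with probability at least $1-\delta$, the average of $\ell_t(f)-\ell_t(f_t)$ over that half differs from $\ex_t(f)$ by at most
$$\ex_t(f)/2+C\log(2|\mathcal F_n|/\delta)/n$$
for all $f\in\mathcal F_n$. Applying this to the empirical minimizer and to $\tilde f_k$ shows that $\hat\eps$ and $|T_k-O_k|$ are $O_p(a_n+\log(2|\mathcal F_n|)/n)$. Finally, $|H_k-O_k|=O_p(\hat\eps+1/n)$ by the conditional Chebyshev inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
For small $t$, the function $R+tg$ is uniformly strongly convex on a ball around $\theta_0$. By compactness, its values outside that ball exceed its minimum by a fixed amount. So it has a unique minimizer $\theta_t$, and $\ex_t(\theta)\asymp|\theta-\theta_t|^2$ on $\Theta$, uniformly in small $t$. By the implicit function theorem, $\theta_t$ is twice continuously differentiable and $\theta_t=\theta_0-ta+O(t^2)$. Since $V'(t)=g(\theta_t)$, Assumption \ref{A1} holds with $K=2$.

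Let $P_m$ be the empirical distribution of the training set. We use the standard maximal inequality that the expected supremum of the empirical process is at most a constant times the $L^2$ norm of the envelope. It holds for finite-dimensional Lipschitz classes with envelope $L\delta$, and for VC classes \citep[Theorems 2.14.2 and 2.14.1, respectively]{vdvw}. It gives, uniformly in small $t$,
$$E\sup_{|\theta-\theta_t|\le\delta}\big|(P_m-P)\{\ell(\theta)-\ell(\theta_t)\}\big|\le C\delta^\gamma/\sqrt m,$$
with $\gamma=1$ in part (a) and $\gamma=1/2$ in part (b). An empirical minimizer $\hat\theta$ satisfies $\ex_t(\hat\theta)\le|(P_m-P)\{\ell(\hat\theta)-\ell(\theta_t)\}|$. Markov's inequality on dyadic shells therefore yields
$$\mathbb P(|\hat\theta-\theta_t|>\delta)\le C\sum_{j\ge0}(2^j\delta)^{\gamma-2}/\sqrt m\le C'\delta^{\gamma-2}/\sqrt m.$$
So $\hat\eps=O_p(1/m)$ in part (a) and $\hat\eps=O_p(m^{-2/3})$ in part (b).

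In part (a), the Lipschitz bound gives Assumption \ref{A2}(a), and dominated convergence gives Assumption \ref{A2}(b) with the stated $\varphi$. With $h=m^{-1/3}$, we have $\sqrt n\,h\to\infty$, while $\sqrt n\,h^2$ and $\sqrt n\,\hat\eps/h$ are both $O_p(\sqrt n\,m^{-2/3})=o_p(1)$. So Theorem \ref{main} applies.

In part (b), $h\gg n^{-1/3}$ implies $|\hat\theta_+-\hat\theta_-|=2h|a|(1+o_p(1))$. The function $\Delta=\ell(\hat\theta_+)-\ell(\hat\theta_-)$ takes values in $\{-1,0,1\}$, and $P|\Delta|\asymp h$ with probability tending to one. Since $S$ equals $\Delta/(2h)$ plus a constant, on that event
$$\sd(S)\asymp h^{-1/2},\qquad P|S-PS|^3/\sd(S)^3=O(h^{-1/2}).$$
The first condition of Proposition \ref{irregular} holds because $nh\to\infty$. The second holds because
$$\sqrt{nh}\,\big(h^2+n^{-2/3}/h\big)=\sqrt{nh^5}+(n^{1/3}h)^{-1/2}\to0.$$
The proposition gives both the coverage and the width.
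\end{proof}

\end{document}
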